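\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{result}[definition]{Result}

\newcommand{\cplx}{\mathbb{C}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bdy}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vfalg}{\mathfrak X_{\mathrm{alg}}}

\begin{document}

\title[Holomorphic discs and the T\'oth--Varolin conjecture]{Holomorphic discs and a short proof of Gorai's counterexample to the T\'oth--Varolin conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gorai's theorem that the hypersurfaces
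\[
X_{m,n}=\{t^mx^n+(1+ty)z+tw^2=1\}\subset\cplx^5
\]
have the density property and that $X_{d-1,d}$, for odd $d\geq3$, is diffeomorphic but not biholomorphic to $\cplx^4$. No Floer theory is used. We write down an embedded Lagrangian whose nonconstant holomorphic discs all have Maslov index at least five, and we show by Gromov's method that it could not lie in $\cplx^4$. The proof also yields the algebraic density property, and it applies whenever $n\geq3$ is odd and prime to $m$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Following Varolin \cite{Varolin}, one says that a Stein manifold has the \emph{density property} if every holomorphic vector field on it is a locally uniform limit of Lie combinations of complete holomorphic vector fields. A smooth affine variety has the \emph{algebraic density property} if every algebraic vector field is a Lie combination of complete algebraic ones. The model is $\cplx^N$, $N\geq2$, by the work of Anders\'en and Lempert \cite{AL}. Many further examples come from the criteria of Kaliman and Kutzschebauch \cite{KK} and of Leuenberger \cite{Leu}.

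T\'oth and Varolin \cite[Conjecture~1.4]{TV} conjectured that \emph{$\cplx^N$ is the only Stein manifold with the density property that is diffeomorphic to $\rea^{2N}$.}

Two disproofs appeared recently, both in dimension four. Auroux, Bai and Pomerleano \cite{ABP}, in work announced in September 2026, use the suspension of the tom Dieck--Petrie surface. They distinguish it from $\cplx^4$ through the Floer cohomology of an immersed Lagrangian. Gorai \cite{Gorai} uses the hypersurfaces
\begin{equation}\label{eq-X}
X_{m,n}:=\{F=0\}\subset\cplx^5,\qquad F:=t^mx^n+(1+ty)z+tw^2-1;
\end{equation}
our $(t,x,y,z,w)$ are his $(\zeta,z_0,z_1,z_2,z_3)$. He verifies Leuenberger's criterion, identifies $X_{6,7}$ with a Kaliman modification, and invokes McLean's theorem \cite{McLean} that this modification has nonzero symplectic homology. For the other $X_{d-1,d}$ with $d$ odd, he indicates that McLean's argument carries over. The treatment of the same fourfold in \cite[Proposition~8.8]{ADGWX} also rests on \cite{McLean}.

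The purpose of this paper is to prove Gorai's results directly from equation \eqref{eq-X}. Throughout, $m\geq1$ and $n\geq2$.

\begin{theorem}\label{thm-density}
The variety $X_{m,n}$ is a smooth connected affine fourfold. It has the algebraic density property, and hence the density property.
\end{theorem}

The following elementary statement takes the place of symplectic homology.

\begin{theorem}\label{thm-lagrangian}
There are a K\"ahler form on $X_{m,n}$ and a compact Lagrangian submanifold $L\subset X_{m,n}$ such that
\begin{itemize}
\item[(a)] $t$ maps $L$ submersively onto the unit circle;
\item[(b)] $t$ is constant on each holomorphic disc attached to $L$;
\item[(c)] each nonconstant holomorphic disc attached to $L$ has Maslov index at least $n+2$.
\end{itemize}
\end{theorem}

We show that in $\cplx^4$ properties (a) and (b) force the existence of a nonconstant disc of Maslov index at most four. This gives the last part of the main theorem.

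\begin{theorem}\label{thm-main}
Let $n\geq3$ be odd and $\gcd(m,n)=1$. Then
\begin{itemize}
\item[(i)] $X_{m,n}$ is diffeomorphic to $\cplx^4$;
\item[(ii)] $X_{m,n}$ has the density property;
\item[(iii)] $X_{m,n}$ is not biholomorphic to $\cplx^4$.
\end{itemize}
In particular, this holds for $X_{6,7}$, and for $X_{d-1,d}$ with any odd $d\geq3$.
\end{theorem}

\begin{remark}
The idea of detecting an exotic affine space by a compact Lagrangian is due to Seidel and Smith \cite{SS}, and it is also the strategy of \cite{ABP}. The slices $L\cap\{t=\mathrm{const}\}$ are three-dimensional analogues of the tori in $A_{n-1}$ Milnor fibres studied by Lekili and Maydanskiy \cite{LM}. Our obstruction is a variant of Gromov's proof that compact Lagrangians in $\cplx^N$ bound discs \cite{Gromov}; Polterovich \cite{Pol} used that method to bound Maslov indices. The new point is the choice of $L$. Its discs have such large index that a dimension count excludes all bubbling. No discs have to be enumerated, glued or shown to be regular, and no comparison of Stein structures at infinity is needed. The proof of (i) follows the pattern of Brieskorn \cite{Bri} and Kaliman \cite{Kal}, and that of (ii) uses the bracket identity and the module argument of \cite{KK}, applied to vector fields from \cite{Gorai}.
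\end{remark}

The paper is arranged as follows. Section~\ref{sec-prelims} states the general results that we quote. Section~\ref{sec-family} deals with the smoothness and topology of $X_{m,n}$. Theorems~\ref{thm-density}, \ref{thm-lagrangian} and \ref{thm-main} are proved in Sections~\ref{sec-density}, \ref{sec-lagrangian} and \ref{sec-main}, respectively.

\section{Technical preliminaries}\label{sec-prelims}

\subsection{Complete vector fields}
A holomorphic vector field is \emph{complete} if its flow exists for all complex times. If $V$ is complete and $V(f)=0$, then $fV$ is complete, because $f$ is constant on each orbit of $V$. For vector fields $U,W$ and a function $h$ with $W(h)=0$, the Leibniz rule gives
\begin{equation}\label{eq-bracket}
[U,hW]-[hU,W]=U(h)\,W.
\end{equation}

\subsection{Two classical results from topology}

\begin{result}[Pham; see {\cite[Lemma~9.2]{Milnor}}]\label{res-pham}
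The hypersurface $\{x^n+w_1^2+w_2^2+w_3^2=1\}\subset\cplx^4$ deformation retracts onto the subset where all four summands are real and nonnegative. This subset is the join $R_n*S^2$ of the set $R_n$ of $n$-th roots of unity in the $x$-plane with the unit sphere of $\rea^3$.
\end{result}

\begin{result}[Dimca--Ramanujam; see \cite{CD,Zaid}]\label{res-DR}
A smooth contractible affine variety of complex dimension $N\geq3$ is diffeomorphic to $\rea^{2N}$.
\end{result}

\subsection{Holomorphic discs}
Let $\D$ be the closed unit disc with coordinate $\tau$, and write $\dbar=\bdy/\bdy\bar\tau$. Lagrangian submanifolds are embedded and have no boundary. Let $L$ be a Lagrangian in a K\"ahler manifold $M$ of complex dimension $N$. A disc \emph{attached to $L$} is a map $u:(\D,\bdy\D)\to(M,L)$.

Suppose that $\Omega$ is a nowhere vanishing holomorphic $N$-form near $u(\D)$. For a real basis $e_1,\dots,e_N$ of $T_pL$, the number $\Omega(e_1,\dots,e_N)^2$ is nonzero, and a change of basis multiplies it by a positive factor. Its winding number as $p$ runs along $u|_{\bdy\D}$ is the \emph{Maslov index} $\mu(u)$. This integer does not depend on $\Omega$, so it is preserved by biholomorphisms. For $M=\cplx^N$ it defines a homomorphism $H_2(\cplx^N,L)\to\Z$.

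\begin{result}[{\cite[Appendices B and C]{MS}}]\label{res-index}
Let $L\subset\cplx^N$ be a compact Lagrangian for some K\"ahler form. The discs of Sobolev class $W^{1,3}$ attached to $L$ form a separable Banach manifold $\mathcal B$, and $\dbar:\mathcal B\to L^3(\D,\cplx^N)$ is smooth. If $\dbar u$ is smooth on $\D$, then so is $u$, and the derivative of $\dbar$ at $u$ is Fredholm of real index $N+\mu(u)$.
\end{result}

We use Gromov's compactness theorem in the following form; see \cite[Theorem~1.1]{FZ}. The listed properties are standard features of Gromov convergence \cite{Fra,FZ}.

\begin{result}\label{res-compact}
Let $\Lambda$ be a Lagrangian in a symplectic manifold $M$, and let $J$ be a tame almost complex structure without nonconstant $J$-holomorphic spheres. Let $\Gamma_k$ be $J$-holomorphic discs attached to $\Lambda$, with bounded symplectic area, with images in a compact subset of $M$ and boundaries in a compact subset of $\Lambda$. Then a subsequence converges to a finite tree of $J$-holomorphic discs attached to $\Lambda$, in which adjacent discs meet at a boundary point. Moreover:
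\begin{itemize}
\item[(a)] the classes of these discs in $H_2(M,\Lambda)$ add up to $[\Gamma_k]$ for large $k$;
\item[(b)] the union of their images is the Hausdorff limit of the sets $\Gamma_k(\D)$;
\item[(c)] either at least two of the discs are nonconstant, or there is just one disc, and it is the $C^\infty$ limit of $\Gamma_k\circ\phi_k$ for some automorphisms $\phi_k$ of $\D$.
\end{itemize}
\end{result}

\section{The affine family $X_{m,n}$: smoothness and topology}\label{sec-family}

From now on we write $X=X_{m,n}$, and subscripts on $F$ denote partial derivatives. Put
\[
E:=X\cap\{t=0\}=\{t=0,\ z=1\}\cong\cplx^3,\qquad X^*:=X\setminus E.
\]

\begin{proposition}\label{prop-topology}
The variety $X$ is smooth and connected. If $n$ is odd and $\gcd(m,n)=1$, then $X$ is contractible.
\end{proposition}

\begin{proof}
Where $z\neq0$, the derivatives $F_y=tz$ and $F_z=1+ty$ do not both vanish. At the remaining points,
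\begin{equation}\label{eq-euler}
\tfrac1n\,xF_x+\tfrac12\,wF_w=t^mx^n+tw^2=1\qquad\text{on }X\cap\{z=0\}.
\end{equation}
Hence $dF\neq0$ along $X$, and $X$ is smooth.

The group $\cplx^*$ acts on $X$ by
\[
\lambda\cdot(t,x,y,z,w)=(\lambda^{2n}t,\ \lambda^{-2m}x,\ \lambda^{-2n}y,\ z,\ \lambda^{-n}w).
\]
Therefore $t:X^*\to\cplx^*$ is a fibre bundle with fibre $\Phi=\{x^n+(1+y)z+w^2=1\}$. Its monodromy, given by $\lambda=e^{\pi i/n}$, multiplies $x$ by $e^{-2\pi im/n}$ and $w$ by $-1$. Setting $1+y=w_1+iw_2$, $z=w_1-iw_2$ and $w=w_3$, we see from Result~\ref{res-pham} that $\Phi$ deformation retracts onto $R_n*S^2$, the triple suspension of $R_n$. So $\Phi$ is simply connected, $X^*$ is connected, and $t$ induces an isomorphism $\pi_1(X^*)\cong\Z$.

Since $F_z=1$ on $E$, the functions $t,x,y,w$ are coordinates on $X$ near each point of $E$. Hence $X$ is connected, $\pi_1(X^*)\to\pi_1(X)$ is onto, and the boundary of a small disc transverse to $E$ generates $\pi_1(X^*)$. Thus $X$ is simply connected.

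Now let $n$ be odd and prime to $m$. The only nonzero reduced homology group of $\Phi$ is $H_3(\Phi)=\widetilde H_0(R_n)$. The monodromy preserves $R_n*S^2$, acting by an $n$-cycle $\sigma$ on $R_n$ and by a reflection on $S^2$. It therefore acts on $H_3(\Phi)$ by $-\sigma$. On $\widetilde H_0(R_n)$ we have $1+\sigma+\dots+\sigma^{n-1}=0$, that is,
\[
(1+\sigma)(\sigma+\sigma^3+\dots+\sigma^{n-2})=-1.
\]
So $1+\sigma$ is invertible, and the Wang sequence gives $H_k(X^*)=0$ for $k\geq2$. By the Thom isomorphism, $H_k(X,X^*)\cong H_{k-2}(E)$. This vanishes for $k\neq2$. For $k=2$ it is generated by the transverse disc, so it maps isomorphically onto $H_1(X^*)$. Hence $H_k(X)=0$ for $k\geq2$, and $X$ is contractible by the theorems of Hurewicz and Whitehead.
\end{proof}

\section{The density property of $X_{m,n}$}\label{sec-density}

Let $A=\cplx[X]$, let $\vfalg(X)$ be the $A$-module of algebraic vector fields, and let $\mathfrak L$ be the Lie subalgebra generated by the complete ones. The set
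\[
\mathfrak M:=\{W\in\vfalg(X):\ AW\subset\mathfrak L\}
\]
is an $A$-module contained in $\mathfrak L$, and it is invariant under the algebraic automorphisms of $X$. We prove in three parts that $\mathfrak M=\vfalg(X)$.
\medskip

{\bf\em Part I. Complete vector fields.}
\smallskip

\noindent Put $a:=F_z=1+ty$ and
\[
D_s:=a\,\bdy_s-F_s\,\bdy_z\quad(s=t,x,y,w),\qquad V:=2w\,\bdy_y-z\,\bdy_w.
\]
These fields annihilate $F$. Along $D_s$ only $s$ and $z$ vary. The equation $\dot s=a$ is affine in $s$ with constant coefficients. Once it is solved, $\dot z=-F_s$ is affine in $z$ with entire coefficients. So $D_s$ is complete. The flows of $D_x$ and $D_w$ are polynomial, since for these fields $a$ is constant along orbits and $F_s$ does not involve $z$. The flow of $V$ fixes $t,x,z$ and is polynomial too:
\begin{equation}\label{eq-flow}
(y,w)\longmapsto(y+2w\tau-z\tau^2,\ w-z\tau).
\end{equation}
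Finally, $wV$ is complete, its equations being $\dot w=-zw$, $\dot y=2w^2$ with $z$ constant.
\medskip

{\bf\em Part II. $\mathfrak M$ spans the tangent spaces where $az\neq0$.}
\smallskip

\noindent For $f\in\cplx[t,x,z]$ and $g\in\cplx[y,w]$, the fields $fV$, $wfV$, $gD_x$ and $wgD_x$ are complete. By \eqref{eq-bracket},
\[
[fV,\,wgD_x]-[wfV,\,gD_x]=-fg\,zD_x.
\]
The products $fg$ span $A$, so $zD_x\in\mathfrak M$. For $s=t,y,w$, the fields $D_s$ and $xD_s$ are complete. Hence for every $f\in A$,
\[
[fzD_x,\,xD_s]-[xfzD_x,\,D_s]=f\,azD_s\in\mathfrak L.
\]
Thus $\mathfrak M$ contains all four fields $azD_s$. They are linearly independent where $az\neq0$.
\medskip

{\bf\em Part III. End of the proof of Theorem~\ref{thm-density}.}
\smallskip

\noindent Every point of $X$ can be moved into $\{az\neq0\}$ by an algebraic automorphism. Indeed, if $z=0$, then by \eqref{eq-euler} one of $D_x(z)=-F_x$ and $D_w(z)=-F_w$ is nonzero at the point, and the corresponding flow moves it into $\{z\neq0\}$. If $z\neq0$ and $a=0$, then $t\neq0$. The flow \eqref{eq-flow} keeps $z$ and changes $a$ to $t(2w\tau-z\tau^2)$, which is nonzero for general $\tau$.

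By invariance, $\mathfrak M$ spans every tangent space of $X$. Nakayama's lemma gives $\mathfrak M=\vfalg(X)$, so $\mathfrak L=\vfalg(X)$. This is the algebraic density property.

By Cartan's Theorem~B, each holomorphic vector field on $X$ is a finite sum $\sum f_jW_j$, with $W_j\in\vfalg(X)$ and $f_j$ entire on $\cplx^5$. Replacing the $f_j$ by Taylor polynomials gives the density property.\qed

\section{A Lagrangian submanifold of $X_{m,n}$}\label{sec-lagrangian}

In this section we prove Theorem~\ref{thm-lagrangian}. Define polynomials $v=(v_1,v_2,v_3)$ by
\[
v_1+iv_2=2^{-n}t(1+ty),\qquad v_1-iv_2=2^nz,\qquad v_3=tw.
\]
Then $(t,x,v)$ are coordinates on $\{t\neq0\}\subset\cplx^5$, and the equation $tF=0$ reads
\begin{equation}\label{eq-quadric}
v_1^2+v_2^2+v_3^2=q(t,x),\qquad q(t,x):=t(1-t^mx^n).
\end{equation}
In particular, $|v|^2\geq|q|$ on $X$. On the torus $T:=\{|t|=1,\ |x|=2\}\subset\cplx^2$ the function $q$ has no zeros. Let $S^2$ be the unit sphere of $\rea^3$, and set
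\begin{equation}\label{eq-L}
L:=\bigl\{(t,x,v):\ (t,x)\in T,\ \ v\in\sqrt{q(t,x)}\;S^2\bigr\}\subset X^*.
\end{equation}
The choice of square root does not matter, since $-S^2=S^2$. So $L$ is a smooth $S^2$-bundle over $T$, which gives property~(a). On $L$ we have $|v|^2=|q|$ and $|v_1-iv_2|^2\leq|q|\leq1+2^n$. Hence
\begin{equation}\label{eq-separate}
|z|^2<\tfrac12\ \text{ on }L,\qquad\text{whereas}\qquad z=1\ \text{ on }E.
\end{equation}

\begin{lemma}\label{lem-kahler}
The submanifold $L$ is Lagrangian for a K\"ahler form on $X$.
\end{lemma}

\begin{proof}
Choose a real function $\chi\in C_c^\infty(\cplx^2)$ equal to $|q|$ near $T$. Take $C$ so large that $C(|t|^2+|x|^2)-\chi$ is strictly plurisubharmonic on $\cplx^2$. Then
\[
\varphi:=|v|^2-\chi(t,x)+C(|t|^2+|x|^2)
\]
is plurisubharmonic on $X$, and strictly so on $X^*$.

By \eqref{eq-separate}, for small $\delta>0$ the strictly plurisubharmonic function
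\[
\psi:=|z|^2+\delta(|t|^2+|x|^2+|y|^2+|w|^2)
\]
satisfies $\psi<\frac12$ on $L$ and $\psi\geq1$ on $E$. Let $h:\rea\to\rea$ be smooth and convex, with $h=0$ on $(-\infty,\frac12]$ and $h'>0$ on $(\frac12,\infty)$. Then $h\circ\psi$ is plurisubharmonic on $X$, strictly so near $E$, and zero near $L$. Therefore $\omega:=dd^c(\varphi+h\circ\psi)$ is a K\"ahler form on $X$, and near $L$
\[
\omega=dd^c(|v|^2-|q|)+C\,dd^c(|t|^2+|x|^2).
\]
The function $|v|^2-|q|$ has a minimum at each point of $L$. So the one-form $d^c(|v|^2-|q|)$ vanishes at these points, and the first term pulls back to zero on $L$. The second term does too, because $t$ and $x$ map $L$ into circles.
\end{proof}

\begin{lemma}\label{lem-discs}
Let $u$ be a nonconstant holomorphic disc in $X$ attached to $L$. Then $t\circ u$ is constant, and $\mu(u)=(n+2)k$ for some integer $k\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq-separate} and the maximum principle, $|z\circ u|<1$ on $\D$, so $u$ misses $E$. Thus $t\circ u$ has no zeros. It has modulus one on $\bdy\D$, so it is constant.

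Let $k\geq0$ be the number of zeros of $x\circ u$, counted with multiplicity. If $k=0$, then $x\circ u$ is constant for the same reason. In that case $q\circ u$ is constant, and the holomorphic map $(v/\sqrt q)\circ u$ is real on $\bdy\D$, hence constant. This would make $u$ constant. So $k\geq1$.

The smooth hypersurface $X^*$, given by \eqref{eq-quadric}, carries a nowhere vanishing residue form
\[
\Omega=dt\wedge dx\wedge\frac{dv_2\wedge dv_3}{v_1}.
\]
Parametrize $L$ locally by $t=e^{i\alpha}$, $x=2e^{i\beta}$ and $v=\sqrt q\,\nu$ with $\nu\in S^2$. Since $dt\wedge dx\wedge dq=0$,
\[
\Omega|_L=-tx\sqrt q\;\,d\alpha\wedge d\beta\wedge\frac{d\nu_2\wedge d\nu_3}{\nu_1},
\]
and the last factor is the area form of $S^2$. Hence $\mu(u)$ is the winding number of $t^2x^2q$ along $u|_{\bdy\D}$. There $t$ is constant and $x$ winds $k$ times. As $|t^mx^n|=2^n>1$, the function $q$ winds $nk$ times. Thus $\mu(u)=2k+nk$.
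\end{proof}

Lemmas~\ref{lem-kahler} and \ref{lem-discs} complete the proof of Theorem~\ref{thm-lagrangian}.

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

It remains to show that $\cplx^4$ contains no such Lagrangian when $n\geq3$. Gromov's method, in its usual form, produces a disc of Maslov index at most $N+1$ on a compact Lagrangian in $\cplx^N$. That suffices for $n\geq4$. The function $\theta$ below lowers the bound by one, which covers $n=3$ as well.

\begin{proposition}\label{prop-gromov}
Let $L\subset\cplx^N$ be a compact Lagrangian for some K\"ahler form $\omega$ on $\cplx^N$. Let $\theta:\cplx^N\to\cplx$ be a continuous function that is constant on each holomorphic disc attached to $L$, and suppose that $S:=L\cap\{\theta=1\}$ is a nonempty smooth real hypersurface of $L$. Then some nonconstant holomorphic disc attached to $L$ has Maslov index at most $N$.
\end{proposition}

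\begin{proof}
Suppose, on the contrary, that
\begin{equation}\label{eq-large}
\mu\geq N+1\quad\text{for all nonconstant holomorphic discs attached to }L.
\end{equation}
Fix $p\in S$. For a smooth map $f:\D\to\cplx^N$ we study the equation
\begin{equation}\label{eq-CR}
\dbar(u-sf)=0,\qquad s\geq0,\quad u\in\mathcal B,
\end{equation}
with $\mathcal B$ as in Result~\ref{res-index}. From its solutions we shall build a compact one-manifold with exactly one boundary point, which is impossible.
\medskip

{\em Step 1. The choice of $f$.}
Let $\mathcal G$ be the separable Banach space of series $f=\sum_{j,l\geq0}c_{jl}\tau^j\bar\tau^l$ with $c_{jl}\in\cplx^N$ and $\sum2^{j+l}|c_{jl}|<\infty$. Its elements are smooth on $\Delta:=\{|\tau|<2\}$. The space $\dbar\mathcal G$ contains all polynomials in $\tau,\bar\tau$, so it is dense in $L^3(\D,\cplx^N)$.

Let $Q$ be $\{p\}$ or $S$. The condition $u(1)\in Q$ defines a submanifold $\mathcal B_Q\subset\mathcal B$ of codimension $N-\dim Q$. Consider the map
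\[
(0,\infty)\times\mathcal B_Q\times\mathcal G\longrightarrow L^3(\D,\cplx^N),\qquad(s,u,f)\longmapsto\dbar(u-sf).
\]
At a zero, its derivative in $(s,u)$ is Fredholm of index $1+\dim Q+\mu(u)$, by Result~\ref{res-index}. Its derivative in $f$ has dense image, so the full derivative is onto. The zero set is therefore a Banach manifold, whose projection to $\mathcal G$ is Fredholm of the same index. By the Sard--Smale theorem, the common regular values of the two projections are dense in $\mathcal G$. Fix such a value $f$ in the nonempty open set where $\int_{\bdy\D}f\,d\tau\neq0$.

The solutions of \eqref{eq-CR} with $s>0$ and $u(1)\in Q$ now form a manifold of local dimension $1+\dim Q+\mu(u)$. Taking $Q=S$, we obtain
\begin{equation}\label{eq-lower}
\mu(u)\geq-N\quad\text{for every solution with }u(1)\in S.
\end{equation}
This includes $s=0$, where $u$ is holomorphic and $\mu(u)\geq0$ by \eqref{eq-large}.
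\medskip

{\em Step 2. A one-manifold with one boundary point.}
Let $\mathcal M$ be the set of solutions $(s,u)$ of \eqref{eq-CR} with $u(1)=p$ and $[u]=0$ in $H_2(\cplx^N,L)$. For these, $\mu(u)=0$ and $\int_\D u^*\omega=0$. By Step~1, $\mathcal M\cap\{s>0\}$ is a one-manifold.

If $s=0$, then $u$ is holomorphic of area zero, so $u\equiv p$. At this constant disc, the derivative of $\dbar$ on $\mathcal B_{\{p\}}$ has index zero. Its kernel consists of the holomorphic maps $\xi:\D\to\cplx^N$ with $\xi(\bdy\D)\subset T_pL$ and $\xi(1)=0$. Such a map is zero, since $T_pL=\rea^N$ after a complex linear change of coordinates. So the derivative is invertible. By the implicit function theorem, $\mathcal M$ is a one-manifold whose boundary is the single point $(0,p)$.
\medskip

{\em Step 3. A priori bounds.}
For $(s,u)\in\mathcal M$, Cauchy's theorem gives $s\int_{\bdy\D}f\,d\tau=\int_{\bdy\D}u\,d\tau$. As $L$ is compact, $s$ is bounded on $\mathcal M$. The maximum principle for $u-sf$ then bounds $u$ uniformly.

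On $\Delta\times\cplx\times\cplx^N$, let $J$ be the complex structure for which $(\tau,\sigma,\xi)\mapsto(\tau,\sigma,\xi-\sigma f(\tau))$ is a holomorphic chart. It has no nonconstant holomorphic spheres. For $(s,u)\in\mathcal M$, the graph
\[
\Gamma(\tau):=(\tau,s,u(\tau))
\]
is a $J$-holomorphic disc attached to $\Lambda:=\bdy\D\times\rea\times L$. All these graphs lie in one compact set; let $M$ be a relatively compact open neighbourhood of it.

On tangent vectors $(b,c)\in\cplx^2\times\cplx^N$ we have $J(b,c)=(ib,\ ic+Bb)$, where $B$ is real linear and bounded on $M$. Let $\omega_0$ be the standard form on $\cplx^2$. For large $K$, the form $K\omega_0\oplus\omega$ therefore tames $J$ on $M$. For this form $\Lambda$ is Lagrangian, and each graph has area $K\pi+\int_\D u^*\omega=K\pi$.
\medskip

{\em Step 4. $\mathcal M$ is compact.}
Let $(s_k,u_k)\in\mathcal M$. After passing to a subsequence, $s_k\to s$, and by Step~3 the graphs $\Gamma_k$ converge to a tree of discs as in Result~\ref{res-compact}. On each of these discs $\sigma\equiv s$, and the coordinate $\tau$ is a finite Blaschke product. The degrees of these products add up to one, by Result~\ref{res-compact}(a). So exactly one disc is, after reparametrization, the graph of a solution $(s,u)$ of \eqref{eq-CR}. The others have the form $(\tau_j,s,g_j)$, where $\tau_j\in\bdy\D$ is a constant and $g_j$ is a holomorphic disc in $\cplx^N$ attached to $L$. Projecting the homology classes to $\cplx^N$ gives
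\begin{equation}\label{eq-sum}
\mu(u)+\sum_j\mu(g_j)=0.
\end{equation}

We claim that $u(1)\in S$. The point $(1,s,p)=\lim\Gamma_k(1)$ lies on the limit, by Result~\ref{res-compact}(b). Hence either $u(1)=p$, or $p$ lies on a disc $g_j$ with $\tau_j=1$. In the second case, the path in the tree from this disc to the graph joins $p$ to $u(1)$ by a chain of holomorphic discs attached to $L$. In both cases $\theta(u(1))=\theta(p)=1$, which proves the claim.

Now \eqref{eq-lower} and \eqref{eq-sum} give $\sum_j\mu(g_j)\leq N$. By \eqref{eq-large}, every $g_j$ is constant. So by Result~\ref{res-compact}(c), the maps $\Gamma_k\circ\phi_k$ converge smoothly to the graph of $(s,u)$ for suitable automorphisms $\phi_k$ of $\D$. Their first coordinates show that $\phi_k\to\mathrm{id}$. Hence $u_k\to u$ smoothly, and $(s,u)\in\mathcal M$.

Thus $\mathcal M$ is a compact one-manifold with exactly one boundary point, a contradiction.
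\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Proposition~\ref{prop-topology} and Result~\ref{res-DR} give (i), and Theorem~\ref{thm-density} gives (ii). Suppose that there is a biholomorphism $X\to\cplx^4$, and use it to transport the K\"ahler form, the Lagrangian $L$ and the function $t$ of Theorem~\ref{thm-lagrangian}. By (a) and (b) of that theorem, Proposition~\ref{prop-gromov} applies with $N=4$ and $\theta=t$. It yields a nonconstant holomorphic disc attached to $L$ with $\mu\leq4$. But (c) gives $\mu\geq n+2\geq5$. This proves (iii).
\end{proof}

\end{document}
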